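# Directed Steiner Tree on Sparse Graphs: the Dependence on the Excluded Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Directed Steiner Tree parameterized by the number $k$ of non-terminals in the solution. Jones, Lokshtanov, Ramanujan, Saurabh and Suchý solved it in time $f(h)^k n^{O(1)}$, for an unspecified $f$, on digraphs excluding $K_h$ as a topological minor. We achieve $f(h)=2^{O(h^2)}$, and show that the exponent $h^2$ is optimal unless FPT = W[1].

For fixed $h$ we obtain a smaller base. The problem can be solved in time $2^{O(hk)}n^{O_h(1)}$ if $K_h$ is excluded as a topological minor, and in time $c^k n^{O_h(1)}$ if it is excluded as a minor, where $c$ is an absolute constant.

## 1 Introduction

The Steiner Tree problem asks for the cheapest way to connect a given set of terminals in a graph. It is a basic problem of network design, and it is NP-hard already on planar graphs. A problem with parameter $k$ is *fixed-parameter tractable* (FPT) if it can be solved in time $f(k)n^{O(1)}$, and W[1]-hardness is the usual evidence that it cannot. We consider the directed problem, with the solution size as the parameter.

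> **Directed Steiner Tree (DST)**  **Parameter:** $k$
> **Input:** A digraph $D$ on $n$ vertices, a root $r$, terminals $T\subseteq V(D)\setminus\{r\}$, and an integer $k$.
> **Question:** Can we choose a set $S$ of at most $k$ other vertices so that every terminal is reachable from $r$ in $D[S\cup T\cup\{r\}]$?

We write $O^*$ to hide a polynomial of absolute degree, and $O_h(1)$ for a constant depending on $h$. Jones et al. [8] proved that DST is W[2]-hard on 2-degenerate graphs, and solved it in time $O^*(2^{O(hk)})$ when $K_h$ is excluded as a minor. Their main theorem gives time $O^*(f(h)^k)$ when $K_h$ is excluded as a topological minor.

The function $f$ comes from the structure theorem of Grohe and Marx [7] and is not computed in [8]. With the constants of that theorem as estimated in [3], the analysis of [8] yields $f(h)=2^{O(h^{12})}$. The sharper decomposition of Erde and Weißauer [3] yields $2^{O(h^4)}$, but takes time $n^{O_h(1)}$ to construct. We know of no better bounds. Our results are as follows.

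1. DST can be solved in time $O^*(2^{O(h^2k)})$ and polynomial space on digraphs excluding $K_h$ as a topological minor (Theorem 4).
2. Unless FPT = W[1], time $O^*(2^{o(h^2)f(k)})$ is impossible on these digraphs, for every function $f$ (Theorem 14).
3. On the same digraphs, DST can be solved in time $2^{O(hk)}n^{O_h(1)}$ (Theorem 11). In [8], an exponent linear in $h$ required the terminals to induce an acyclic digraph.
4. On digraphs excluding $K_h$ as a minor, DST can be solved in time $c^kn^{O_h(1)}$ for an absolute constant $c$ (Theorem 12).
5. Unless FPT = W[1], time $O^*(f(h)2^{o(h)k})$ is impossible even on digraphs of maximum degree $h-2$ (Theorem 15).

Contracting strongly connected sets of terminals can create topological minors, which is why [8] turns to a structure theorem. We observe that it cannot create a subdivision whose branch vertices are all non-terminals. Excluding such subdivisions is all that items 1 and 3 need.

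For items 3 and 4, we decompose the graph so that large separators occur only next to vortices. Elsewhere we branch, at a cost per solution vertex of $2^{O(h)}$ and $O(1)$ respectively. The terminals near vortices are handled by dynamic programming over a decomposition of the unknown solution.

**Related Results.** Kreutzer et al. [9] showed that DST is FPT on classes of directed bounded expansion if the diameter of the strong components of $D[T]$ is a second parameter. The undirected problem has algorithms subexponential in $k$ on planar graphs [22] and on $K_{3,h}$-minor-free graphs [14]. These contract adjacent terminals, which is not valid in digraphs.

The lower bounds on running time in [8] assume the Exponential Time Hypothesis, which has recently been reported to be false (see [10, 16]). As in [16], we therefore assume only FPT ≠ W[1].

From [8] we take the contraction rule, the branching in Lemma 3, the subproblems in Section 3.3, and the main gadgets of Section 3.4. Our decomposition follows the outline of [7, 3], and its apex set is in the spirit of Liu and Thomas [11]. The dynamic programming has antecedents in algorithms for terminals on few faces [4] and for solutions of small treewidth [5].

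## 2 Preliminaries

Minors, degeneracy and decompositions of $D$ always refer to its underlying graph $G$. The set of non-terminals is $\bar T=V(D)\setminus(T\cup\{r\})$. A *solution* is a set $S\subseteq\bar T$, of any size, that makes all terminals reachable. In a minimum solution, all vertices of $S$ are reachable too.

A vertex *dominates* its out-neighbors. We write $N(X)$ for the neighbors of $X$ outside $X$, and $N[X]=X\cup N(X)$. A set $W$ *separates* $X$ from $Y$ if it meets every path between them. We assume $h\ge2$ and $k\ge1$. All functions are computable, and $o(\cdot)$ is effective.

**Proposition 1** ([17, 15], as stated in [8]). *Given $T'\subseteq T$, a smallest $S\subseteq\bar T$ such that $T'$ is reachable from $r$ in $D[S\cup T\cup\{r\}]$ can be found in time $O^*(2^{|T'|})$ and polynomial space.*

**Minors and Connectivity.** A *model* of $K_\ell$ consists of $\ell$ disjoint, connected, pairwise adjacent *branch sets*. A model of $K_{|Z|}$ is *$Z$-rooted* if each branch set contains exactly one vertex of $Z$. Models and rooted models of a fixed size can be found in polynomial time [19].

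**Proposition 2** ([12, 23]). *A graph of minimum degree at least $4c$ has a $c$-connected subgraph. In a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be joined by disjoint paths.*

**Proposition 3** ([19], see also [3]). *Suppose $G$ has a model of $K_\ell$ with $\ell\ge2|Z|$, and no set $W$ with $|W|<|Z|$ separates $Z$ from a branch set disjoint from $W$. Then $G$ has a $Z$-rooted model.*

**Proposition 4** (important separators [13, 1]). *For $Z,B\subseteq V(G)$ and fixed $q$, one can list in polynomial time at most $4^q$ sets of size at most $q$, all disjoint from $B$, with the following property. If $W\subseteq V(G)\setminus B$ is an inclusion-minimal set separating $Z$ from $B$ and $|W|\le q$, then some listed set of size at most $|W|$ separates $W$ from $B$.*

**Tree Decompositions.** We use the notation of [7]. Let $t$ be a node of a rooted tree decomposition, with bag $\beta(t)$. Then $\sigma(t)$ is the intersection of $\beta(t)$ with the parent bag, $\gamma(t)$ is the union of the bags in the subtree of $t$, and $\alpha(t)=\gamma(t)\setminus\sigma(t)$. The *torso* $\tau(t)$ is $G[\beta(t)]$ with cliques added on $\sigma(t)$ and on $\sigma(s)$ for each child $s$.

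A graph is *$g$-almost embeddable* if deleting at most $g$ *apices* leaves a union $H_0\cup H_1\cup\dots\cup H_q$, with $q\le g$, of the following form.

- $H_0$ is embedded in a surface of Euler genus at most $g$, avoiding the interiors of disjoint discs $\Delta_1,\dots,\Delta_q$.
- The *vortices* $H_1,\dots,H_q$ are pairwise disjoint. The vertices shared by $H_i$ and $H_0$ are the vertices $x_{i,1},x_{i,2},\dots$ on the boundary of $\Delta_i$, in this order.
- $H_i$ has a path decomposition $(P_{i,1},P_{i,2},\dots)$ of width at most $g$ with $x_{i,j}\in P_{i,j}$.

**Proposition 5** ([20, 2]). *For every $h$ there is a $g$ such that every $K_h$-minor-free graph has a tree decomposition with all $|\sigma(t)|\le g$ and all torsos $g$-almost embeddable. The decomposition and the embeddings can be computed in time $n^{O_h(1)}$.*

Let $\Gamma_q$ be the $q\times q$ grid with parallel diagonals added in its inner faces and with one corner of degree two joined to the whole outer cycle.

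**Proposition 6** ([6]). *For every $g$ there is a $c$ such that every connected graph of Euler genus at most $g$ and treewidth at least $cq$ can be contracted to $\Gamma_q$.*

## 3 DST on sparse graphs

We first prove the $O^*(2^{O(h^2k)})$ bound, which needs no structure theorem. We then construct a decomposition, use it for the two faster algorithms, and finish with the lower bounds.

### 3.1 DST on graphs excluding topological minors

Call an instance *$h$-sparse* if $G$ contains no subdivision of $K_h$ with all branch vertices in $\bar T$. Instances excluding $K_h$ as a topological minor are $h$-sparse.

**Rule 1.** *If a strong component $C$ of $D[T]$ has no in-neighbor in $(T\cup\{r\})\setminus C$, contract it to a single terminal.*

**Correctness.** Once one vertex of $C$ is reachable, all are. So the solutions do not change.

After applying the rule to all such components, we call the instance *reduced*. Its *source terminals*, forming the set $T_0$, are the terminals with no in-neighbor in $T\cup\{r\}$. Every terminal is reachable from $T_0\cup\{r\}$ within $D[T\cup\{r\}]$. Hence $S$ is a solution exactly when it makes $T_0$ reachable.

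**Lemma 1.** *Rule 1 preserves $h$-sparseness.*

*Proof.* Consider a subdivision of $K_h$ in the new graph with all branch vertices in $\bar T$. The contracted vertex is a terminal, so it has degree two in the subdivision if it is used at all. Replacing it by a path inside $C$ gives such a subdivision in the old graph. ∎

**Lemma 2.** *In a reduced $h$-sparse instance, the arcs entering $T_0$ form a $20h^2$-degenerate bipartite graph.*

*Proof.* Otherwise this graph has a $5h^2$-connected subgraph $H$, by Proposition 2. Choose non-terminals $v_1,\dots,v_h$ of $H$. For all $i\ne j$ choose a neighbor $z_{ij}$ of $v_i$ in $H$, with all the $z_{ij}$ distinct. Both choices are possible because $H$ is bipartite and has minimum degree at least $5h^2$.

The graph $H-\{v_1,\dots,v_h\}$ is $10\binom h2$-connected, so it has disjoint paths joining $z_{ij}$ to $z_{ji}$ for all $i<j$. This gives a subdivision of $K_h$ with branch vertices $v_1,\dots,v_h$, a contradiction. ∎

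The next lemma isolates the branching of [8].

**Lemma 3.** *Let $H$ be a $d$-degenerate bipartite graph with sides $P$ and $Q$, where $d\ge2$. In time $O^*(d^{O(k)})$ and polynomial space one can list sets $Y\subseteq P$ of size at most $k$ such that:*

- *each listed set dominates all but at most $dk$ vertices of $Q$;*
- *every $S\subseteq P$ of size at most $k$ that dominates $Q$ contains a listed set.*

*Proof.* We maintain $Y$ and a set of *marked* vertices of $Q$, both initially empty. A branch is abandoned when $|Y|>k$ or more than $dk$ vertices are marked.

Let $W$ be the set of unmarked vertices of $Q$ not dominated by $Y$. If $W$ is empty, output $Y$. Otherwise let $P'$ consist of the vertices with more than $d$ neighbors in $W$. The graph $H[P'\cup W]$ has a vertex $v$ of degree at most $d$, and necessarily $v\in W$. We branch on adding one neighbor of $v$ in $P'$ to $Y$, or marking $v$.

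**Correctness.** Given $S$, add a neighbor from $S\cap P'$ whenever there is one. Otherwise mark $v$ and charge it to a neighbor in $S$. At its first charge, a vertex of $S$ has at most $d$ neighbors in $W$. Since $W$ only shrinks, the vertex is charged at most $d$ times. So this branch is never abandoned.

**Analysis.** A branch has at most $k+1$ additions and $dk+1$ markings. Thus there are at most $\binom{dk+k+2}{k+1}d^{k+1}=d^{O(k)}$ branches. ∎

**Theorem 4.** *DST can be solved in time $O^*(2^{20h^2k+O(k\log h)})$ and polynomial space on $h$-sparse instances, and hence on digraphs excluding $K_h$ as a topological minor.*

*Proof.* Reduce the instance. By Lemmas 1 and 2, we can apply Lemma 3 to the arcs entering $T_0$, with $d=20h^2$.

For each listed $Y$, turn the vertices of $Y$ into terminals. Apply Proposition 1, with $T'$ consisting of $Y$ and the source terminals not dominated by $Y$. Here $|T'|\le(d+1)k$. The set returned, together with $Y$, is a solution.

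A minimum solution $S$ with $|S|\le k$ dominates $T_0$, so it contains some listed $Y$. For this $Y$, the set $S\setminus Y$ is feasible in Proposition 1. So we find a solution of size $|S|$. ∎

Since $2^{o(\log n)k}\le f(k)n$ for a suitable $f$, we obtain the following.

**Corollary 5.** *DST is FPT on every class of digraphs excluding topological clique minors of size $o(\sqrt{\log n})$.*

### 3.2 Decomposing sparse instances

Let $2\le d\le p$. A *$(d,p)$-decomposition* of a reduced instance is a rooted tree decomposition of $G$ in which every bag is partitioned into sets $A_t$, $X_t$ and $L_t$. Writing $\tau^-=\tau(t)-A_t$, we require:

- **(D1)** $\sigma(t)\subseteq A_t$ and $|A_t|\le p$.
- **(D2)** $|\sigma(s)\cap L_t|\le d$ for every child $s$ of $t$.
- **(D3)** The edges of $G$ between $\bar T\cap(X_t\cup L_t)$ and $T_0\cap L_t$ form a $d$-degenerate graph.
- **(D4)** If $H\subseteq\tau^-$ and $H-N_{\tau^-}[X_t]$ has treewidth at most $d$, then $H$ has treewidth at most $p$.

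The set $X_t$ will hold the vortices. Condition (D4) is trivial when $X_t=\emptyset$.

**Lemma 6.** *For all $g$ and $d\ge7$ there is a $p$ with the following property. If $|\sigma(t)|\le g$ and a $g$-almost embedding of $\tau(t)$ is given, then a partition satisfying (D1)–(D4) can be found in polynomial time.*

*Proof.* Repeatedly delete vertices of degree at most 6 from $H_0$, and call what remains the *core*. If it has $\nu$ vertices, Euler's formula gives $7\nu/2\le3\nu+3g$, so $\nu\le6g$.

Let $A_t$ consist of $\sigma(t)$, the apices and the core. Let $X_t$ consist of the remaining vortex vertices. Every edge of $\tau^-$ with an end in $L_t$ lies in $H_0$ minus the core, which is 6-degenerate. This gives (D3). It also gives (D2), because $\sigma(s)$ is a clique of $\tau(t)$.

For (D4), we may assume that $H$ contains all edges of $\tau^-$ at $X_t$. Form $H'$ from $H\cap H_0$ by drawing in each disc $\Delta_i$ the path $x_{i,1}x_{i,2}\cdots$ and a new vertex $z_i$ adjacent to the whole path. Then $H'$ has Euler genus at most $g$. Its vertices at distance more than 2 from every $z_i$ induce a subgraph of $H-N_{\tau^-}[X_t]$, which has treewidth at most $d$.

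Suppose a component of $H'$ contracts to $\Gamma_q$. A ball of radius 2 in $\Gamma_q$ is covered by a $5\times5$ square and the two outermost layers. If $q$ is large in terms of $g$ and $d$, some $(d+1)\times(d+1)$ subgrid therefore avoids the balls around the images of the $z_i$. Its preimage has treewidth more than $d$, a contradiction. By Proposition 6, the treewidth of $H'$ is bounded in terms of $g$ and $d$.

In a tree decomposition of $H'$, replace each $x_{i,j}$ by $P_{i,j}$. The indices $j$ with $v\in P_{i,j}$ form an interval, and consecutive vertices $x_{i,j}$ are adjacent. So the result is a tree decomposition, of bounded width, of a supergraph of $H$. ∎

A *haven of order $q$* [21] assigns to each vertex set $W$ with $|W|<q$ a component $\eta(W)$ of $G-W$, such that $W\subseteq W'$ implies $\eta(W')\subseteq\eta(W)$.

Fix an integer $m$ and a reference haven $\eta_0$ of order at least $2m$. Let $\eta$ be another such haven. A *cut* of $\eta$ is a set $W$ with $|W|<2m$ and $\eta(W)\ne\eta_0(W)$. We call $\eta$ *detached* if it has a cut of size less than $m$. Its *tip* is then an inclusion-minimal set among the sets $\eta(W)$ with $W$ a minimum cut. The following fact is immediate from the definition of a haven.

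> (∗) If $|W|<2m$, $N(Q)\subseteq W$, $\eta(W)\subseteq Q$ and $\eta_0(W)\cap Q=\emptyset$, then $N(Q)$ is a cut of $\eta$, and $\eta(N(Q))\subseteq Q$.

In particular, the neighborhood of a tip is a minimum cut. The next lemma is an uncrossing argument of the kind introduced in [18].

**Lemma 7.** *Two tips are either nested, or disjoint and non-adjacent.*

*Proof.* Let $Q_1,Q_2$ be the tips of $\eta_1,\eta_2$. Put $W=N(Q_1)\cup N(Q_2)$ and $P_i=\eta_i(W)$. Each $P_i$ is contained in or disjoint from each $Q_j$. Moreover $P_1\subseteq Q_1$, $P_2\subseteq Q_2$, and $P_0$ misses both tips.

Suppose $P_1\subseteq Q_2$. By (∗), $N(Q_1\cap Q_2)$ is a cut of $\eta_1$ and $N(Q_1\cup Q_2)$ is a cut of $\eta_2$. By submodularity their sizes sum to at most $|N(Q_1)|+|N(Q_2)|$, so both are minimum cuts. The minimality of $Q_1$ gives $Q_1\subseteq Q_2$. The case $P_2\subseteq Q_1$ is symmetric.

Otherwise $P_1\subseteq Q_1'=Q_1\setminus N[Q_2]$ and $P_2\subseteq Q_2'=Q_2\setminus N[Q_1]$. We have
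$$N(Q_1')\subseteq(N(Q_1)\setminus Q_2)\cup(N(Q_2)\cap Q_1),$$
and symmetrically for $Q_2'$. Hence $|N(Q_1')|+|N(Q_2')|\le|N(Q_1)|+|N(Q_2)|$. By (∗), both sets are again minimum cuts. So $Q_1=Q_1'$, as required. ∎

Put $\theta=5h^44^{h^2}$.

**Lemma 8.** *Let $G$ be an induced subgraph of an $h$-sparse instance, with a haven $\eta_0$ of order $\theta$. In time $n^{O_h(1)}$ one can find disjoint, pairwise non-adjacent sets $Q_1,\dots,Q_q$, where each $Q_i$ is a component of $G-W_i$ other than $\eta_0(W_i)$ for some $W_i$ with $|W_i|<\theta$. With $C=V(G)\setminus\bigcup_iQ_i$, one of the following holds.*

- *(a) The graph obtained from $G[C]$ by making every $N(Q_i)$ a clique has no $K_{3h^2}$ minor.*
- *(b) There is a set $A\subseteq C$ with $|A|<\theta$ and $|N(Q_i)\setminus A|<h$ for all $i$. Moreover, the edges of $G[C\setminus A]$ between terminals and non-terminals form an $8h$-degenerate graph.*

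*Proof.* **Step 1: removing clique models.** Let $\ell=3h^2$ and $m=h^2$. A model of $K_\ell$ defines a haven of order $\ell$, which maps $W$ to the component containing the branch sets that avoid $W$.

We keep a list of detached models, initially empty. Let $Q_1,\dots,Q_q$ be their maximal tips, which are disjoint and non-adjacent by Lemma 7. Let $H$ be the graph described in (a). If $H$ has no $K_\ell$ minor, we are done.

We claim that $G[N[Q_i]]$ has a $Z$-rooted model for $Z=N(Q_i)$. At least $2h^2$ branch sets of the model with tip $Q_i$ avoid $Z$, and these lie in $Q_i$. Suppose Proposition 3 does not apply to them in $G[N[Q_i]]$. Then a set $W$ with $|W|<|Z|$ avoids one of them and separates it from $Z$. The component of $G-W$ containing this branch set lies in $Q_i$, whereas $\eta_0(W)\supseteq\eta_0(W\cup Z)$ does not. So $W$ is a cut smaller than $Z$, a contradiction.

Contracting the rooted models onto their roots shows that $H$ is a minor of $G$. A model of $K_\ell$ in $H$ thus lifts to a model in $G$ whose branch sets all meet $C$. If the lifted model is detached, we add it to the list. Its tip contains a branch set, so $C$ shrinks. After at most $n$ rounds, we either reach (a) or find a model $B_1,\dots,B_\ell$ that is not detached.

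**Step 2: finding the apices.** Now $\eta_0(W)$ contains every $B_j$ that avoids $W$, whenever $|W|<h^2$. Call a set $Z$ with $|Z|\le h^2$ *free* if no $W$ with $|W|<|Z|$ separates it from a $B_j$ that avoids $W$. A *star* is a non-terminal, its center, together with $h-1$ of its neighbors.

A union $Z$ of $h$ disjoint stars cannot be free. Otherwise Proposition 3 gives a $Z$-rooted model. For each pair of stars, reserve one non-center vertex in each, and join the two through their branch sets. This is a subdivision of $K_h$ whose branch vertices are the centers, contradicting $h$-sparseness.

We maintain a free union $Z$ of fewer than $h$ disjoint stars, starting with $Z=\emptyset$. Apply Proposition 4 with $q=h^2$ to $Z$ and each $B_j$. Let $A$ be the union of $Z$ and all the listed sets, so $|A|\le h^2+3h^44^{h^2}\le\theta-2h$. In $G'=G-A$ we use $m=h$ and the reference haven $\eta_1(W)=\eta_0(A\cup W)$.

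A *cluster* is a set $I$ of $2h$ non-terminals of $G'$ such that, whenever $|W|<2h$, the set $I\setminus W$ lies in a single component $\eta_I(W)$ of $G'-W$. Each $\eta_I$ is a haven of order $2h$.

Suppose some $\eta_I$ is not detached, and take $v\in I$. By Menger's theorem, $G'$ has $h-1$ paths from $v$ to $I\setminus\{v\}$ that share only $v$. Let $Z'$ be the star formed by $v$ and the second vertices of these paths. Counting the trivial path $v$, there are $h$ disjoint paths from $Z'$ to $I$ in $G'$.

We claim that $Z\cup Z'$ is free. Suppose that $W$ avoids $B_j$, separates $Z\cup Z'$ from $B_j$, and has size less than $|Z|+h\le h^2$. Choose a minimal $W_1\subseteq W$ separating $Z$ from $B_j$. Then $|W_1|\ge|Z|$, so $W_2=W\setminus W_1$ has fewer than $h$ vertices.

By Proposition 4, some $W_1^*\subseteq A$ with $|W_1^*|\le|W_1|$ avoids $B_j$ and separates $W_1$ from it. The set $W_1^*\cup W_2$ has size less than $h^2$, avoids $B_j$, and separates $Z'$ from $B_j$. Hence $\eta_0(W_1^*\cup W_2)$ misses $Z'$, and so does its subset $\eta_1(W_2\setminus A)$. But $W_2$ misses one of the $h$ paths, so $\eta_I(W_2\setminus A)$ meets $Z'$. Thus $\eta_I$ is detached, a contradiction.

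We may therefore replace $Z$ by $Z\cup Z'$ and recompute $A$. After fewer than $h$ such extensions, all clusters are detached.

**Step 3: removing the clusters.** Let $Q_1,\dots,Q_q$ be the maximal tips of the clusters, and let $W_i=A\cup N_{G'}(Q_i)$. By Lemma 7, only the degeneracy in (b) remains to be checked.

If it fails, the bipartite graph in (b) has a $2h$-connected subgraph, by Proposition 2. Any $2h$ non-terminals of this subgraph form a cluster $I\subseteq C$. The tip of $\eta_I$ meets $I$ and lies in some $Q_i$, a contradiction.

Clusters, cuts and tips are found by trying all vertex sets of size bounded in terms of $h$. ∎

**Lemma 9.** *For every $h$ there is a $p$ such that the following can be computed in time $n^{O_h(1)}$:*

- *an $(8h,p)$-decomposition of a reduced $h$-sparse instance;*
- *a $(7,p)$-decomposition of a reduced $K_h$-minor-free instance.*

*Proof.* The second item follows from Proposition 5 and Lemma 6.

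For the first we work from the root down. A node $t$ receives disjoint sets $\alpha\neq\emptyset$ and $\sigma$ with $N(\alpha)\subseteq\sigma$ and $|\sigma|<3\theta$. The root receives $(V(G),\emptyset)$. Let $G'=G[\alpha\cup\sigma]$. If $G'$ has at most $3\theta$ vertices, then $t$ is a leaf with $A_t=\beta(t)=V(G')$.

Otherwise choose $J$ with $\sigma\subseteq J\subseteq V(G')$ and $|J|=3\theta$. Suppose first that, for some $W$ with $|W|<\theta$, no component of $G'-W$ contains more than half of $J$. We call this case (c), and let the $Q_i$ be these components and $C=W$. If there is no such $W$, the components containing more than half of $J$ form a haven of order $\theta$, and we apply Lemma 8 to $G'$.

In all cases $|N_{G'}(Q_i)|<\theta$ and $|Q_i\cap J|\le3\theta/2$. Put $\beta(t)=C\cup J$. For each nonempty set $Q_i\setminus J$, create a child that receives this set and its neighborhood. That neighborhood lies in $N_{G'}(Q_i)\cup(Q_i\cap J)$, so it has fewer than $3\theta$ vertices. Each bag contains a vertex of its own $\alpha$, so there are at most $n$ nodes.

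In case (c), put $A_t=\beta(t)$. In case (b), put $A_t=A\cup J$ and $X_t=\emptyset$. Conditions (D1)–(D4) hold in both cases.

In case (a), $\tau(t)-J$ has no $K_{3h^2}$ minor, so $\tau(t)$ has no $K_{3h^2+3\theta}$ minor. Decompose $\tau(t)$ by Proposition 5, and substitute the resulting tree for $t$. The set $\sigma(t)$ and the sets $\sigma(s)$ of the children are cliques of $\tau(t)$, so each lies in a bag. Root the new tree at a bag containing $\sigma(t)$, and attach each child $s$ to a bag containing $\sigma(s)$.

The other nodes are unaffected. Every new torso is a spanning subgraph of a torso from Proposition 5, so Lemma 6 applies with $d=8h$. ∎

### 3.3 DST on decomposed graphs

**Lemma 10.** *Given a reduced instance and a $(d,p)$-decomposition of polynomial size, DST can be solved in time $2^{O(dk)}n^{O_p(1)}$. The constant in $O(dk)$ is absolute.*

*Proof.* Add $r$ to every bag and place it in every $A_t$, which increases $p$ by at most one. At the root, put $\sigma=\{r\}$.

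**Subproblems.** Let $t$ be a node, let $\sigma(t)\cap(T\cup\{r\})\subseteq R\subseteq\sigma(t)$, and let $F\subseteq R\times R$. The subproblem $(t,R,F)$ is DST on $D'=D[\alpha(t)\cup R]+F$, where all vertices of $T'=(T\cap\alpha(t))\cup R$ must be reached from $r$.

Working from the leaves up, we compute a family $\mathcal R_t$. It contains one minimum solution of each subproblem at $t$ whose optimum is at most $k$. Thus $|\mathcal R_t|\le2^{p+p^2}$, and the family at the root answers the instance.

Fix $(t,R,F)$, and write $D'_S=D'[S\cup T']$. A set $S$ is a solution as soon as $R$ and $T_0\cap\alpha(t)$ are reachable in $D'_S$. Indeed, a path in $D[T\cup\{r\}]$ from $T_0\cup\{r\}$ to a terminal in $\alpha(t)$ either stays in $\alpha(t)$ or enters it for the last time from $R$.

Our algorithm branches, and returns the smallest solution it encounters. We assume that the optimum is between $1$ and $k$, and follow a branch that attains it.

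*Claim 1. Some minimum solution $S$ has $S\cap\alpha(s)\in\mathcal R_s$ for every child $s$.*

Take a minimum solution $S$ and a child $s$. Let $R_s=\sigma(s)\cap V(D'_S)$, and let $F_s$ consist of the pairs in $R_s$ joined by a directed path in $D'_S-\alpha(s)$. Then $S\cap\alpha(s)$ solves $(s,R_s,F_s)$. Replace it by the stored solution, which is no larger.

Expanding the arcs of $F_s$ into paths shows that $R_s$ and $T\cap\alpha(s)$ remain reachable. Every other vertex of $D'_S-\alpha(s)$ is reachable from $R_s$ without entering $\alpha(s)$. So we still have a minimum solution. Treating the children in turn proves the claim.

Fix such an $S$. Call a child $s$ *deep* if $\sigma(s)$ meets $X_t$, and *thin* otherwise. For a thin child, $\partial_s=\sigma(s)\setminus A_t$ has at most $d$ vertices, by (D2).

Let $T_{\rm deep}$ consist of the source terminals in $X_t$ and in $\alpha(s)$ for deep $s$. Every other source terminal of $\alpha(t)$ lies in $A_t$, in $L_t$, or in $\alpha(s)$ for a thin $s$. Steps 1 and 2 reduce these to $O(dk)+p$ targets.

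**Step 1: thin children.** Let $A^*=A_t\cap V(D'_S)$, and fix a spanning arborescence of $D'_S$ rooted at $r$. For $v\ne r$, let $P_v$ be the path in it to $v$ from the closest proper ancestor of $v$ in $A^*$.

A thin child $s$ is *special* if $\alpha(s)$ contains the second or the second-to-last vertex of $P_a$ for some $a\in A^*\setminus\{r\}$. There are at most $2p$ special children. We guess $S\cap A_t$, the special children, and $S\cap\gamma(s)$ for each of them. By Claim 1 there are $n^{O_p(1)}$ choices. Let $Y_0$ be the union of the guessed sets.

For a thin child $s$, a set $Z\subseteq\partial_s$ and $Y\in\mathcal R_s$, put
$$D_Y=D[Y\cup Z\cup(T\cap\alpha(s))],\qquad D_Y^+=D[V(D_Y)\cup A^*].$$
Call $Y$ *admissible* for $Z$ if $T\cap\alpha(s)$ is reachable from $Z\cup A^*$ in $D_Y^+$. The *type* of $Y$ consists of:

- its size;
- the reachability relation of $D_Y$ on $Z$;
- the set of vertices of $Z$ reachable from $A^*$ in $D_Y^+$.

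Let $\mathcal R_s(Z)$ contain one admissible set of each type that occurs.

The relation on $Z$ is determined by $D_\emptyset$ and, for each $y\in Y$, by the vertices of $Z$ that reach $y$ and those that $y$ reaches. So $\mathcal R_s(Z)$ has at most $2^d4^{dj}$ members of size $j$.

*Claim 2. We may assume that $S\cap\alpha(s)\in\mathcal R_s(Z_s)$ for every non-special thin child $s$, where $Z_s=\partial_s\cap V(D'_S)$.*

Each such set $S\cap\alpha(s)$ is admissible for $Z_s$. Replace all of them simultaneously by their representatives. This preserves the size of $S$, and we check that it remains a solution.

Let $a\in A^*\setminus\{r\}$. Whenever $P_a$ passes through a replaced set $\alpha(s)$, it comes from $Z_s$ and returns to $Z_s$, because $s$ is not special. The type preserves this connection. By induction along the arborescence, all of $A^*$ remains reachable.

Now let $v\notin A^*$ be a vertex of $D'_S$ outside the replaced sets. A passage of $P_v$ through a replaced set $\alpha(s)$ goes from $Z_s\cup A^*$ to $Z_s$. The type preserves the reachability of its last vertex, so $v$ remains reachable. Admissibility then covers the terminals in the replaced sets, and the claim follows.

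We now branch. Suppose that some thin child $s$ has a source terminal in $\alpha(s)$ not dominated by $Y_0\cup R$. Guess $Z\subseteq\partial_s$ and $Y\in\mathcal R_s(Z)$, and add $Y\cup(Z\cap\bar T)$ to $Y_0$. We abandon the branch if $s$ is special or was treated before, if the terminal is still undominated, or if $|Y_0|>k$. Correct guesses put $S\cap\gamma(s)$ into $Y_0$, which dominates, together with $R$, all source terminals in $\alpha(s)$. So the correct branch survives.

A surviving step increases $|Y_0|$ by some $i\ge\max\{1,|Y|\}$. For a given $i$ there are at most $2^d\sum_{j\le i}2^d4^{dj}\le2^{5di}$ choices. Summing over all sequences of increments gives at most $2^k2^{5dk}$ branches.

**Step 2: source terminals in $L_t$.** Consider the arcs from $\bar T\cap\alpha(t)\setminus A_t$ to the vertices of $T_0\cap L_t$ not dominated by $Y_0\cup R$. They form a $d$-degenerate graph. This follows from (D3), since by (D2) a vertex outside $\beta(t)$ is the tail of at most $d$ of them.

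The set $S\setminus A_t$ dominates these terminals. We branch over the sets listed by Lemma 3, and add the chosen one to $Y_0$.

Let $U$ consist of $Y_0$, $R$, $T_0\cap A_t$, and the at most $dk$ vertices of $T_0\cap L_t$ still undominated. Then $|U|\le(d+2)k+p$. Every source terminal of $\alpha(t)$ lies in $U\cup T_{\rm deep}$ or is dominated by $U$. So every set that makes $U\cup T_{\rm deep}$ reachable is a solution. On the correct branch $Y_0\subseteq S$, and $S$ is such a set.

**Step 3: the deep terminals.** Let $\Lambda$ be the undirected graph on $V(D')$ formed by the arcs entering $T_{\rm deep}$. Put $w=2p+2$.

Consider sets $W^*\subseteq W\subseteq V(D')$ with $r\in W^*$ and $|W|\le w$. A *unit* of $(W,W^*)$ is a component of $\Lambda-W$ containing a vertex of $T_{\rm deep}$ not dominated by $W^*$. If there are at most $k+p$ units, we create a *state* $(W^*,J,\rho)$ for all $\rho$ and $J$ as follows:

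- $\rho\subseteq W^*\times W^*$;
- $J$ consists of a subset of $U$ and all vertices of $T_{\rm deep}$ in some chosen units.

A set $Y\subseteq\bar T\cap\alpha(t)$ *fits* the state if, in $D'[Y\cup W^*\cup T']$, every vertex of $J$ is present and reachable from $W^*$, and $v$ is reachable from $u$ for all $(u,v)\in\rho$.

For each state we store the smallest fitting set seen so far. A *candidate* is a union $Y_1\cup Y_2\cup Y_3$, where $|Y_3|\le2w$ and each of $Y_1,Y_2$ is empty, currently stored, or a member of $\mathcal R_s$ for a child $s$. We test all candidates against all states, and repeat until no entry improves. Finally we return the smallest stored solution.

**Correctness.** Let $\mathcal T$ be a spanning arborescence of $D'_S$, for the set $S$ obtained after Claim 2. We define two kinds of *pieces*.

- Each deep child $s$ gives the piece $\gamma(s)\cap V(D')$. All arcs of $\mathcal T\cup\Lambda$ with an end in $\alpha(s)$ are assigned to it.
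- Every other arc of $\mathcal T\cup\Lambda$ is a piece of its own, consisting of its two ends.

*Claim 3. There is a rooted binary tree whose leaves are the pieces, with the following property. For each node $x$, let $W_x$ consist of $r$ and the vertices lying both in a piece below $x$ and in a piece not below $x$. Then $|W_x|\le w$.*

Let $\Phi$ be the graph formed by the pieces of the second kind and by cliques on the sets $\sigma(s)\cap V(D')$ for deep $s$. An arc from $\alpha(s)$ into $X_t$ makes $s$ deep. So every component of $\Phi-\beta(t)$ is a subtree of $\mathcal T$ inside a thin child.

In $\Phi-A_t$, replace each such subtree by a clique on its at most $d$ neighbors. The result is a subgraph $H$ of $\tau^-$. Deleting $N_{\tau^-}[X_t]$ from $H$ removes all edges that come from $\Lambda$ or from deep children. The remaining edges come from the tree $\mathcal T$, so every 2-connected subgraph of what remains lies in one of the new cliques. Its treewidth is therefore at most $d$, and by (D4) the treewidth of $H$ is at most $p$.

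Reattach the subtrees at their cliques, using bags of size at most $d+2$, and add $A_t$ to every bag. This is a tree decomposition of $\Phi$ with bags of size at most $w$. Hang each piece from a bag containing its intersection with $V(\Phi)$, and make the tree binary by duplicating bags and discarding useless nodes. A vertex shared by two pieces lies in $\Phi$, so each $W_x$ lies in a bag. This proves the claim.

For a node $x$, let $V_x$ be the union of the pieces below it, and let $W_x^*=W_x\cap V(\mathcal T)$. Let $\mathcal T_x$ consist of the arcs of $\mathcal T$ assigned to these pieces, and let $\rho_x$ be its reachability relation on $W_x^*$. Every arc of $\mathcal T\cup\Lambda$ at a vertex of $V_x\setminus W_x$ is assigned to a piece below $x$. This has two consequences.

1. Every vertex of $V_x\cap V(\mathcal T)$ is reachable from $W_x^*$ in $\mathcal T_x$.
2. Every unit of $(W_x,W_x^*)$ lies in $V_x$ or is disjoint from it.

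Each unit contains the parent in $\mathcal T$ of its undominated terminal, and that parent lies in $S\cup R$. So there are at most $k+p$ units.

Let $J_x$ consist of $U\cap V_x$ and the vertices of $T_{\rm deep}$ in the units inside $V_x$. Then $(W_x^*,J_x,\rho_x)$ is a state. The other vertices of $T_{\rm deep}\cap V_x$ lie in $W_x^*$ or are dominated by it. So a set fits this state exactly when it realizes $\rho_x$ and makes $(U\cup T_{\rm deep})\cap V_x$ reachable from $W_x^*$.

We show by induction that the final entry $Y_x$ of this state has size at most $c_x=|S\cap(V_x\setminus W_x)|$. If $x$ is a leaf, then $S\cap(V_x\setminus W_x)$ is a candidate by Claim 1, and it fits by consequence 1.

Let $x$ have children $y$ and $z$, and consider the candidate
$$Y=Y_y\cup Y_z\cup\big(S\cap(W_y\cup W_z)\setminus W_x\big).$$
The sets $V_y\setminus W_y$, $V_z\setminus W_z$ and $(W_y\cup W_z)\setminus W_x$ partition $V_x\setminus W_x$. Hence $|Y|\le c_x$.

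The digraph $D'[Y\cup W_x^*\cup T']$ contains $W_y^*\cup W_z^*$, so it realizes $\rho_y$ and $\rho_z$. A path of $\mathcal T_x$ with both ends in $W_y^*\cup W_z^*$ splits into paths of $\mathcal T_y$ with ends in $W_y^*$ and paths of $\mathcal T_z$ with ends in $W_z^*$. So the digraph realizes $\rho_x$. By consequence 1, it also makes $W_y^*\cup W_z^*$ reachable from $W_x^*$. The induction hypothesis now shows that $Y$ fits.

At the root, $W_x=\{r\}$ and $V_x\cup\{r\}\supseteq V(\mathcal T)$. The entry there makes $U\cup T_{\rm deep}$ reachable from $r$ and has size at most $|S|$. It is therefore a minimum solution.

**Analysis.** Steps 1 and 2 produce $2^{O(dk)}n^{O_p(1)}$ branches. Each branch has $\mu=2^{|U|+k}n^{O_p(1)}$ states. A round of tests takes time $\mu^3n^{O_p(1)}$, and each entry improves at most $n+1$ times. There are $n^{O_p(1)}$ subproblems, so the total time is $2^{O(dk)}n^{O_p(1)}$. ∎

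Rule 1 preserves both $h$-sparseness and the exclusion of a minor. Lemmas 9 and 10 thus give our two remaining algorithms.

**Theorem 11.** *There is an absolute constant $c$ such that DST can be solved in time $c^{hk}n^{O_h(1)}$ on $h$-sparse instances, and hence on digraphs excluding $K_h$ as a topological minor.*

**Theorem 12.** *There is an absolute constant $c$ such that DST can be solved in time $c^kn^{O_h(1)}$ on digraphs excluding $K_h$ as a minor.*

### 3.4 Hardness of DST

In Partitioned Subgraph Isomorphism (PSI), we are given a pattern graph with $q$ edges and no isolated vertices, and a host graph on $\nu$ vertices colored by the pattern vertices. We must choose one vertex of each color so that every pattern edge is realized. PSI contains Multicolored Clique, so it is W[1]-hard parameterized by $q$.

Put $b=\lceil\log\nu\rceil$ and $u=q(4b+1)$.

**Lemma 13.** *Given an instance of PSI and $\lambda\ge1$, one can construct an equivalent instance of DST with $k=\lambda q$, in time polynomial in $\nu$, $q$ and $\lambda$. Its maximum degree is at most $\lceil(4b+1)/\lambda\rceil+2$. If $\lambda=1$, it excludes $K_h$ as a topological minor for $h=\lceil\sqrt{8u}\rceil+5$.*

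*Proof.* We first build a set system. Label the host vertices by distinct $b$-bit strings. Each pattern edge $e$ has a *group* of sets, one for each host edge with the colors of $e$. The sets of a group share a *private* element that lies in no other set.

For each pattern vertex $i$, order its incident edges. For consecutive edges $e,e'$, create the elements $(i,e,j,\xi)$ with $j\in[b]$ and $\xi\in\{0,1\}$. Consider a set whose host edge has an end of color $i$ with label $a$. If the set is in group $e$, it receives the elements $(i,e,j,a_j)$. If it is in group $e'$, it receives the elements $(i,e,j,1-a_j)$.

One set from each of the two groups covers these $2b$ elements exactly when the two labels agree. So the PSI instance is positive exactly when one set from each group covers all elements. There are at most $u$ elements, and each set has at most $4b+1$.

Let the sets be $F_1,\dots,F_m$, where we may assume $m\ge3$. For each element $x$, create a directed cycle of terminals $(x,1),\dots,(x,m)$. Create one more cycle $(0,1),\dots,(0,m)$, consisting of $r=(0,1)$ and terminals.

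For each $F_j$, create a directed path of $\lambda$ non-terminals, entered by an arc from $(0,j)$. Add arcs from this path to $(x,j)$ for all $x\in F_j$, distributed evenly over its vertices. The arc for the private element leaves the last vertex. The degree bound is immediate.

No arc leaves an element cycle. Reaching the cycle of a private element therefore requires a whole path from its group. A solution of size $\lambda q$ thus consists of one path from each group, and the corresponding sets cover all elements. The converse is clear.

Let $\lambda=1$, and suppose there is a subdivision of $K_h$. Only non-terminals can have degree more than 3, so all branch vertices are non-terminals. Let *column* $j$ consist of the non-terminal of $F_j$ and all vertices $(\cdot,j)$. Some initial sequence of columns contains exactly $\lfloor h/2\rfloor$ branch vertices. At most $2(u+1)$ edges join it to the other columns, but $\lfloor h^2/4\rfloor>2(u+1)$ edge-disjoint paths must cross. This is a contradiction. ∎

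**Theorem 14.** *Unless FPT = W[1], there are no functions $f$ and $g$ with $g(h)=o(h^2)$ such that DST can be solved in time $O^*(2^{g(h)f(k)})$ on digraphs excluding $K_h$ as a topological minor.*

*Proof.* Use Lemma 13 with $\lambda=1$, so that $k=q$ and $h^2=\Theta(q\log\nu)$. Once $\nu$ exceeds a suitable function of $q$, we have $g(h)f(q)\le\log\nu$, and the algorithm runs in polynomial time. Smaller instances are solved by brute force. So PSI would be FPT. ∎

**Theorem 15.** *Let $g(h)=o(h)$, and consider DST on digraphs of maximum degree at most $h-2$.*

1. *An algorithm with running time $O^*(f(h)2^{g(h)k})$ implies FPT = W[1].*
2. *An algorithm with running time $2^{g(h)k}n^{O_h(1)}$ solves PSI in time $f_\varepsilon(q)\,\nu^{\varepsilon q+O_\varepsilon(1)}$ for every $\varepsilon>0$, for some function $f_\varepsilon$.*

*Proof.* For $h\ge5$, use Lemma 13 with $\lambda=\lceil(4b+1)/(h-4)\rceil$. The maximum degree is at most $h-2$, and $hk\le q(20b+5+h)$.

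For the first statement, choose $h$ in terms of $q$ so that $g(h)\le h/q$. Then $2^{g(h)k}\le2^h\nu^{O(1)}$, so PSI is FPT. For the second, choose a constant $h$ with $g(h)\le\varepsilon h/20$. ∎

## 4 Conclusions

Assuming FPT ≠ W[1], the best function $f$ in the main theorem of Jones et al. [8] is $2^{\Theta(h^2)}$. If the degree of the polynomial may depend on $h$, the base drops to $2^{O(h)}$ for excluded topological minors, and to an absolute constant for excluded minors.

Two questions remain open. First, we do not know whether Theorem 11 holds with a polynomial of absolute degree and an extra factor $f(h)$. This would match the first part of Theorem 15 exactly. At present, only the weaker second part applies to algorithms of the form we obtain. Second, we do not know whether DST can be solved in time subexponential in $k$ on minor-free digraphs.
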